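\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cp}{\mathfrak{c}}
\newcommand{\om}{\omega_{n-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Penrose Inequality for Fourth-Order Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the fourth-order positive energy theorem of Avalos, Laurain and Lira to a sharp Penrose inequality and a sharp energy--capacity inequality, both with rigidity, in all dimensions $n\geq 5$. The inequalities hold when the $Q$-curvature is non-negative and the scalar curvature $R$ is positive, and they allow a compact boundary and arbitrary additional ends. In the sharp Penrose inequality, hypersurfaces are measured by the integral of $\sqrt{R}$. For the ordinary area we prove the corresponding inequality with a factor $1/8$, and we show that some loss is unavoidable. We also prove that a non-flat, Yamabe positive, asymptotically Euclidean manifold with non-negative $Q$-curvature has $R>0$, so that these results apply under the hypotheses of the positive energy theorem.
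\end{abstract}

\section{Introduction}

In this paper we look for optimal lower bounds for the energy of stationary solutions of fourth-order gravity. The theories in question are governed by a Lagrangian $\alpha R_{\bar g}^2+\beta\langle\Ric_{\bar g},\Ric_{\bar g}\rangle$, and their conserved energies were constructed by Avalos, Lira and Marque \cite{ALiM}. For stationary solutions with $2\alpha+\beta=0$, the energy depends only on the Riemannian metric $g$ of an asymptotically Euclidean (AE) slice $M^n$. After normalisation, it is
\begin{equation}\label{energy}
\mathcal{E}(g)=\lim_{\lambda\to\infty}\int_{\{r=\lambda\}}\left(\partial_j\partial_i\partial_i g_{aa}-\partial_j\partial_a\partial_i g_{ai}\right)\frac{x^j}{r}\,dS .
\end{equation}
It is related to the $Q$-curvature
\begin{equation}\label{Q}
Q_g=-\Delta_gJ-2|S|^2+\frac n2J^2,\qquad J=\frac{R_g}{2(n-1)},\qquad S=\frac{\Ric_g-Jg}{n-2},
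\end{equation}
as the ADM energy is related to the scalar curvature. Since $\mathcal E$ vanishes identically in dimensions three and four, we assume throughout that $n\geq5$. Our starting point is the following result.

\begin{thm*}[Avalos--Laurain--Lira \cite{ALL}]
Let $(M^n,g)$ be AE with one end, of order $\tau>\frac{n-4}{2}$. Suppose that $Y([g])>0$ and that $Q_g$ is non-negative and integrable. Then $\mathcal E(g)\geq0$, and equality holds only for Euclidean space.
\end{thm*}

This theorem contains the positive mass theorems for the Paneitz operator due to Humbert--Raulot \cite{HR}, Gursky--Malchiodi \cite{GM} and Hang--Yang \cite{HY}; see also Michel \cite{Mi}. It has since been applied to rigidity problems \cite{ALaM}, to the compactness of metrics of constant $Q$-curvature \cite{GKW1,GKW2} and to the $Q$-curvature flow \cite{GLW}.

In general relativity, the positivity of the ADM energy is refined by the Riemannian Penrose inequality of Huisken--Ilmanen \cite{HI} and Bray \cite{Br} (see \cite{BZ} for all dimensions) and by the mass--capacity inequalities of Bray \cite{Br} and Bray--Miao \cite{BM}. It also persists in the presence of arbitrary additional ends \cite{LUY}. To our knowledge, no counterpart of these results has been established for \eqref{energy}. We provide such counterparts here.

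The role of the Schwarzschild metric will be played by
\begin{equation}\label{model}
g_m=\Big(1+\frac m4|x|^{4-n}\Big)^{\frac4{n-4}}\delta\quad\text{on }\R^n\setminus\{0\},\qquad m>0 .
\end{equation}
This metric has two AE ends, zero $Q$-curvature and positive scalar curvature. Define $s\in(0,\pi)$ by $\tan\frac s2=\frac{\sqrt m}{2}|x|^{-\frac{n-4}2}$. The sphere $\{s=\frac\pi2\}$ is minimal, and we call it the horizon. For $\theta\in(0,\pi]$ we write $M_{m,\theta}$ for the region $\{s\leq\theta\}$, so that $M_{m,\pi}$ is the whole manifold. For a general metric we use the normalised energy
\begin{equation}\label{m}
m=\frac{\mathcal E(g)}{2(n-1)(n-2)\om},
\end{equation}
which for $g_m$ is the parameter in \eqref{model}.

Let now $(M,g)$ be complete, with an AE end $E$ and a compact, possibly empty, boundary $\Sigma$, and suppose that $R_g>0$. Set
\[
\A=\inf_{\Gamma}|\Gamma|,\qquad \A_J=\inf_\Gamma\int_\Gamma\sqrt J,
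\]
where $\Gamma$ ranges over the closed hypersurfaces which separate the infinity of $E$ from $\Sigma$ and from the other ends. Let $\cp$ be the Newtonian capacity of $\Sigma$ together with the other ends. Precise definitions are given in Section \ref{prelim}. The boundary enters through one angle $\theta$. We put $\theta=\pi$ if $\Sigma=\emptyset$, and otherwise we define $\theta\in(0,\pi)$ by
\begin{equation}\label{theta}
\cot\theta=\max_\Sigma\frac{2H+\partial_\nu\log R_g}{n\sqrt J},
\end{equation}
where $\nu$ is the unit normal pointing into $M$ and $H=\mathrm{div}_\Sigma\nu$. Finally, let
\[
\Psi(t)=\frac{2(n-2)}{n-4}\int_0^t(\sin\xi)^{\frac n{n-4}}\,d\xi,\qquad 0\le t\le\pi .
\]
Our main result is the following.

\begin{theorem}\label{thmA}
Let $(M^n,g)$, $n\geq5$, be complete and connected, with compact, possibly empty, boundary. Let $E$ be an AE end of order $\tau>\frac{n-4}2$ with $Q_g\in L^1(E)$; the other ends are arbitrary. If $Q_g\geq0$ and $R_g>0$, then $m>0$ and, with $\theta_*=\min\{\theta,\frac\pi2\}$,
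\begin{align}
m^{\frac{n-2}{n-4}}&\geq(\sin\theta_*)^{\frac n{n-4}}\,\frac{\A_J}{\om},\label{penrose}\\
m^{\frac{n-2}{n-4}}&\geq\Psi(\theta)\,\cp .\label{capacity}
\end{align}
Both are equalities on $M_{m,\theta}$, for all $m>0$ and $\theta\in(0,\pi]$. If equality holds in \eqref{penrose}, then a neighbourhood in $M$ of the infinity of $E$ is isometric to the interior of $M_{m,\theta_*}$. If equality holds in \eqref{capacity}, then $(M,g)$ is isometric to $M_{m,\theta}$.
\end{theorem}

The condition $\theta\geq\frac\pi2$ says that $\Sigma$ is trapped for the functional $\int\sqrt{R_g}$. In this case \eqref{penrose} takes a familiar form.

\begin{cor*}[Penrose inequality]
In Theorem \ref{thmA}, suppose that $\Sigma$ is empty or that $2H+\partial_\nu\log R_g\leq0$ on $\Sigma$. Then
\[
\mathcal E(g)\geq2(n-1)(n-2)\,\om\Big(\frac{\A_J}{\om}\Big)^{\frac{n-4}{n-2}} .
\]
The constant is sharp. If equality holds, then $M$ contains the whole exterior of the horizon of $g_m$.
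\end{cor*}

The theorem of \cite{ALL} assumes that $Y([g])>0$, whereas Theorem \ref{thmA} assumes that $R_g>0$. Our second result shows that nothing is lost.

\begin{theorem}\label{thmB}
Let $(M^n,g)$, $n\geq5$, be AE of order $\tau>\frac{n-4}{2}$, with finitely many ends. If $Y([g])>0$ and $Q_g\geq0$, then either $(M,g)$ is isometric to $(\R^n,\delta)$ or $R_g>0$ everywhere.
\end{theorem}

Thus, on every non-Euclidean manifold covered by the theorem of \cite{ALL}, Theorem \ref{thmA} applies to the exterior of any closed bounding hypersurface. This recovers the positivity and rigidity statements of \cite{ALL}, and replaces $\mathcal E(g)\geq0$ by a family of explicit positive lower bounds. It is shown in \cite{ALL} that the mass of the Paneitz operator, in dimensions $5\le n\le7$ and in the locally conformally flat case, is a fixed multiple of the energy of an AE blow-up. So these are lower bounds for that mass as well.

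Our third result concerns the ordinary area.

\begin{theorem}\label{thmC}
Under the hypotheses of Theorem \ref{thmA}, let $\theta_0\in(0,\frac\pi2]$ be such that
\begin{equation}\label{theta0}
\max\{2H,\;2H+\partial_\nu\log R_g\}\leq n\sqrt J\cot\theta_0\quad\text{on }\Sigma .
\end{equation}
Then
\[
m\geq\frac{\sin^2\theta_0}{8}\Big(\frac{\A}{\om}\Big)^{\frac{n-4}{n-1}} .
\]
In particular, $m\geq\frac18(\A/\om)^{\frac{n-4}{n-1}}$ if $\Sigma$ is empty, or if $H\leq0$ and $\partial_\nu R_g\leq0$ on $\Sigma$.
\end{theorem}

We do not claim that $\frac18$ is optimal. The metric $g_m$ suggests the value $1$, but Theorem \ref{thmC} is false with that constant (Remark \ref{notone}). This is why the sharp inequality is formulated with $\A_J$.

Let us describe the method and its sources. We study the distance from infinity in the conformal metric $R_g\,g$. This distance is finite because $n\geq5$, and $Q_g\geq0$ gives a sharp Laplacian comparison for it. In dimension four, Chang, Gursky and Yang \cite{CGY} observed that $Q_g\geq0$ and $R_g>0$ imply $\Ric_g\geq\frac{\Delta R_g}{2R_g}g$. Jiang--Li--Wang \cite{JLW} and Li \cite{Li2} recently used this to prove Bonnet--Myers and splitting theorems on four-manifolds. Proposition \ref{weights} below is a higher-dimensional form of that observation. It contains an extra term of unfavourable sign, and it is an equality for $g_m$ in the radial direction. The use of conformal geodesics under inequalities of this type goes back to Fischer-Colbrie \cite{FC} and Shen--Ye \cite{SY}; see also \cite{CMR}. Our Riccati inequality is the one associated with curvature-dimension conditions of negative dimension \cite{Oh}.

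For smooth closed manifolds, the analogue of Theorem \ref{thmB} was proved recently by Li \cite{Li1}, using the integral kernels of Hang and Yang. Our proof is different. It rests on an obstacle problem and does not compactify the ends. For $n\geq6$ it concludes with Bochner's formula, in the spirit of \cite{XY,GM,GHL}, while $n=5$ needs a further argument.

Standard analytic facts on AE manifolds are gathered in Appendix \ref{appA}, and the computations for the model metrics in Appendix \ref{appB}.

\section{Preliminaries}\label{prelim}

We first fix notation and define the quantities which appear in the theorems.

\bigskip
\noindent\textbf{Notational conventions:}
\begin{itemize}
\item $(M^n,g)$ is a smooth connected Riemannian manifold, $n\geq5$, which is complete as a metric space. Its boundary $\Sigma$ is compact and may be empty.
\item $\Delta=\mathrm{div}\,\nabla$, and $\om$ is the volume of the unit sphere $\mathbb S^{n-1}$. Operators, norms and integrals refer to $g$ unless we say otherwise.
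\item $f=O_l(r^{-\tau})$ means that $\partial^\alpha f=O(r^{-\tau-|\alpha|})$ for $|\alpha|\leq l$.
\item $W^{l,p}_\delta$ and $L^p_\delta$ are the weighted spaces of Bartnik \cite{Ba}, in which $\delta$ is the rate of growth.
\item We abbreviate
\[
k=\frac{n-4}2,\qquad q=\frac n{n-4}.
\]
Then $2qk=n$, $k(q+1)=n-2$ and $\Psi'(t)=(q+1)\sin^qt$.
\end{itemize}

\begin{defn}[AE ends and manifolds]
An \emph{AE end} is a closed subset $E\subset M\setminus\Sigma$ together with a diffeomorphism onto $\{x\in\R^n: r=|x|\geq r_0\}$ in which $g_{ij}-\delta_{ij}=O_4(r^{-\tau})$. We always require $\tau>k$. For $\lambda\geq r_0$ we put $M_\lambda=M\setminus\{r>\lambda\}$.

We say that $(M,g)$ is \emph{AE} if $\Sigma=\emptyset$ and $M$ is the union of a compact set and of finitely many (at least one) disjoint AE ends. In that case
\[
Y([g])=\inf_{0\neq f\in C_c^\infty(M)}\frac{\int_M\frac{4(n-1)}{n-2}|\nabla f|^2+R_gf^2}{\|f\|^2_{L^{2n/(n-2)}}}.
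\]
\end{defn}

Suppose that $Q_g\in L^1(E)$. By \cite[Propositions 1 and 2]{ALL}, whose proofs take place in the end, the limit \eqref{energy} exists and equals $-\lim_{r\to\infty}r^{n-1}\int_{\mathbb S^{n-1}}\partial_rR_g(r\xi)\,d\xi$. Since $J=O_2(r^{-2-\tau})$, integration from $r$ to infinity gives
\begin{equation}\label{mean}
\frac1{\om}\int_{\mathbb S^{n-1}}J(r\xi)\,d\xi=(m+o(1))\,r^{2-n}.
\end{equation}
This is the only property of the energy that we shall use.

\begin{defn}[Areas and capacity]
Fix an AE end $E$. A set $X\subset M$ is \emph{confined} if $X\setminus E$ lies in a compact subset of $M\setminus\Sigma$. An \emph{outer region} is a confined open set $\Omega$ with smooth boundary which contains $\{r>\lambda\}$ for some $\lambda$. A \emph{transition function} is a Lipschitz function $f$ which vanishes for large $r$ in $E$ and for which $\{f\neq1\}$ is confined. Taking infima over outer regions and over transition functions, we set
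\[
\A=\inf_\Omega|\partial\Omega|,\qquad \A_J=\inf_\Omega\int_{\partial\Omega}\sqrt J,\qquad \cp=\frac1{(n-2)\om}\inf_f\int_M|\nabla f|^2 .
\]
\end{defn}

The gradient of a transition function $f$ has compact support in $M\setminus\Sigma$. If $f$ is smooth, then by Sard's theorem $\{f<t\}$ is an outer region for almost every $t\in(0,1)$. The coarea formula and mollification therefore give, for every transition function,
\begin{equation}\label{slice}
\A\leq\int_M|\nabla f|,\qquad \A_J\leq\int_M\sqrt J\,|\nabla f| .
\end{equation}

\section{The Penrose inequality}

Throughout this section $E$ is a fixed AE end. Theorem \ref{thmA} will follow from a comparison theorem for the metric $k^2Jg$. Theorem \ref{thmC} needs the same comparison for other conformal factors, so we begin by isolating the properties which are used.

\begin{defn}\label{defweight}
A \emph{weight} is a smooth function $W:M\to(0,\infty)$ with the following properties.
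\begin{enumerate}[label=(W\arabic*)]
\item For every unit vector $X$, we have $\mathcal L_XW:=-\Delta W+2\Ric(X,X)W+2qW^2\geq0$.
\item On $E$ we have $W=O_1(r^{-2-\tau'})$ for some $\tau'>\frac12$, and there is a number $m_W$ such that $\frac1{\om}\int_{\mathbb S^{n-1}}W(r\xi)\,d\xi=(k^2m_W+o(1))r^{2-n}$.
\end{enumerate}
We put $\theta_W=\pi$ if $\Sigma=\emptyset$. Otherwise we define $\theta_W\in(0,\pi)$ by
\[
q\cot\theta_W=\max_\Sigma\frac{2H+\partial_\nu\log W}{2\sqrt W}.
\]
\end{defn}

\begin{prop}\label{weights}
Assume the hypotheses of Theorem \ref{thmA}.
\begin{enumerate}[label=\roman*)]
\item $W=k^2J$ is a weight, with $m_W=m$ and $\theta_W=\theta$.
\item Let $v\geq0$ be smooth and superharmonic on $M$, with $v=\mu r^{2-n}+O_1(r^{2-n-\eta})$ on $E$ for some $\eta>0$. Then $W=2k^2(J+v)$ is a weight, with $m_W=2(m+\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases (W2) follows from \eqref{mean}, since $\tau>k\geq\frac12$. Let $X$ be a unit vector and $Z$ a real number. From $\mathrm{tr}\,S=J$ and $(n-2)S(X,X)=\Ric(X,X)-J$ we obtain
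\[
2\Big|S-\frac Z2\big(g-(n-2)X^\flat\otimes X^\flat\big)\Big|^2=2|S|^2+2Z\,\Ric(X,X)-4JZ+\frac{n^2-5n+8}2Z^2 .
\]
The left-hand side is non-negative. Adding $Q_g\geq0$ and using \eqref{Q}, we find
\begin{equation}\label{square}
-\Delta J+2Z\,\Ric(X,X)\geq4JZ-\frac n2J^2-\frac{n^2-5n+8}2Z^2 .
\end{equation}
For $Z=J$ the right-hand side equals $-\frac{n(n-4)}2J^2=-2qk^2J^2$. This is (W1) for $k^2J$, and $\theta_W=\theta$ because $2qk=n$.

For ii), take $Z=J+v$. For fixed $Z$, the right-hand side of \eqref{square} is concave in $J\in[0,Z]$. It is therefore at least
\[
-\tfrac12\max\{n^2-5n+8,\;n(n-4)\}Z^2\geq-n(n-4)Z^2=-4qk^2Z^2,
\]
where we used $n\geq5$. Since $-\Delta Z\geq-\Delta J$, this is (W1) for $2k^2Z$.
\end{proof}

The next lemma explains condition (W1).

\begin{lemma}\label{riccati}
Let $W>0$ satisfy \emph{(W1)}, and let $d$ be a smooth function on an open set with $|\nabla d|^2=W$. Denote by a prime the derivative along $\nabla d/W$, and set $h=\Delta d/W$ and $\beta=\frac12(\log W)'$. Then
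\begin{equation}\label{ric}
h'\leq q-2\beta h-\beta^2-\frac{(h-\beta)^2}{n-1}=q+\frac{h^2}q-\frac n{n-1}\Big(\beta+\frac{n-2}nh\Big)^2 .
\end{equation}
If equality holds, then, with $X=\nabla d/\sqrt W$,
\begin{equation}\label{hess}
\frac{\nabla^2d}{W}=\beta\,X^\flat\otimes X^\flat+\frac{h-\beta}{n-1}\,(g-X^\flat\otimes X^\flat).
\end{equation}
\end{lemma}

\begin{proof}
Bochner's formula and (W1) give
\[
|\nabla^2d|^2+\langle\nabla d,\nabla\Delta d\rangle=\tfrac12\Delta W-W\,\Ric(X,X)\leq qW^2 .
\]
Here $\langle\nabla d,\nabla\Delta d\rangle=W(Wh)'=W^2(h'+2\beta h)$. Moreover $\nabla^2d(X,X)=W\beta$ and $\mathrm{tr}\,\nabla^2d=Wh$. Hence $|\nabla^2d|^2\geq W^2\big(\beta^2+\frac{(h-\beta)^2}{n-1}\big)$, with equality exactly when \eqref{hess} holds. This proves the inequality in \eqref{ric}. The identity in \eqref{ric} follows by completing the square, using $(n-2)^2-n=(n-1)(n-4)$.
\end{proof}

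Given a weight $W$, we define the distance from infinity
\[
s(x)=s_W(x)=\inf_\gamma\int_\gamma\sqrt W ,
\]
where $\gamma$ ranges over the curves which start at $x$ and go to infinity in $E$. Like any distance function for the metric $Wg$, it is locally Lipschitz and satisfies $|\nabla s|^2=W$ almost everywhere. Radial rays show that $s=O(r^{-1/4})$ on $E$. On $M_\lambda$ we have $s\geq\min_{\{r=\lambda\}}s>0$.

Two points need care in the comparison theorem for $s$. The asymptotics of $W$ in (W2) are known only on average, and the metric $Wg$ may be incomplete along the other ends.

\begin{prop}\label{comparison}
Let $W$ be a weight. Then $\{s\leq T\}$ is confined for every $T<\theta_W$, and the function $\Psi(\min\{s,\theta_W\})$ is superharmonic for $g$ on $M\setminus\Sigma$.
\end{prop}

\begin{proof}
\textbf{Perturbation of the weight.} Fix a smooth function $\zeta\geq0$, supported in $E$ and equal to $r^{-5/2}$ for large $r$. Then $-\Delta\zeta=\big(\frac52(n-\frac92)+o(1)\big)r^{-9/2}$, while $\Ric=o(r^{-2})$. So $-\Delta\zeta+2\Ric(X,X)\zeta\geq0$ outside a compact set. Given a small $\eps>0$, let $V=(1+\eps)(W+\eps'\zeta)$ with $\eps'\in(0,1)$. We have
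\[
\frac{\mathcal L_XV}{1+\eps}\geq\mathcal L_XW+2q\eps W^2+\eps'\big(-\Delta\zeta+2\Ric(X,X)\zeta\big).
\]
We can thus choose $\eps'$ so small that $V$ satisfies (W1) and that $\eps'\zeta\leq\eps W$ on $M_{1/\eps}$. Define $\theta_V$ as in Definition \ref{defweight}. Since $V=(1+\eps)W$ near $\Sigma$, we have $\theta_V\to\theta_W$ as $\eps\to0$, and we may assume that $\eps<\theta_V$.

By (W2), the term $\eps'\zeta$ dominates $W$ at infinity, together with first derivatives. On the sphere $\{r=\Lambda\}$, with $\nu$ pointing to infinity, it follows that
\[
2H+\partial_\nu\log V=\big(2(n-1)-\tfrac52+o(1)\big)\Lambda^{-1},\qquad \sqrt V=O(\Lambda^{-5/4}).
\]
We fix $\Lambda>1/\eps$ so large that
\begin{equation}\label{initial}
\frac{2H+\partial_\nu\log V}{2\sqrt V}\geq q\cot\eps\quad\text{on }\{r=\Lambda\},
\end{equation}
and we define $d=\eps+\dist_{Vg}(\cdot,\{r=\Lambda\})$ on $M_\Lambda$. There is a constant $C$, independent of $\eps$, such that
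\begin{equation}\label{approx}
s-C\eps^{1/4}\leq d\leq(1+\eps)s+C\eps^{1/4}\quad\text{on }M_{1/\eps}.
\end{equation}
Indeed, $W\le V$ everywhere, $V\leq Cr^{-5/2}$ on $E$, and $V\leq(1+\eps)^2W$ on $M_{1/\eps}$. For the first inequality, prolong a curve ending on $\{r=\Lambda\}$ by a radial ray. For the second, follow a curve going to infinity until it first meets $\{r=1/\eps\}$, and then continue radially.

\medskip
\noindent\textbf{Comparison along geodesics.} Let $T_*>\eps$ be the supremum of those $T\leq\theta_V$ for which $\{d\leq T\}$ is compact and disjoint from $\Sigma$. On $\{d<T_*\}$ the usual theory of the distance from a compact hypersurface applies. For $p\in\{r=\Lambda\}$, let $\gamma_p$ be the unit speed geodesic of $Vg$ which leaves $p$ at time $t=\eps$ in the inward normal direction. We call it minimising as long as $d(\gamma_p(t))=t$. Every point of $\{d<T_*\}$ is reached by a minimising $\gamma_p$. Before the cut time, $d$ is smooth near $\gamma_p(t)$ and $\dot\gamma_p=\nabla d/V$.

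We apply Lemma \ref{riccati} to $V$ and $d$. It gives $(\arctan(h/q))'\leq1$. At $t=\eps$, the value of $h$ is minus the left-hand side of \eqref{initial}, so $\arctan(h/q)\leq\eps-\frac\pi2$ there. Since $T_*\leq\pi$, we conclude that
\begin{equation}\label{hbound}
h=\frac{\Delta d}V\leq-q\cot d\quad\text{on }\{d<T_*\},\text{ away from the cut locus}.
\end{equation}

\medskip
\noindent\textbf{Proof that $T_*=\theta_V$.} Suppose that $T_*<\theta_V$, so that in particular $T_*<\pi$. We claim that if $\gamma_p$ is minimising on $[\eps,T_*)$, then it converges to a point of $M\setminus\Sigma$ as $t\to T_*$.

Set $c=1+q|\cot T_*|$ and $y=c-h$ along $\gamma_p$. Then $y\geq1$ by \eqref{hbound}, and \eqref{ric} gives
\[
\frac{(Vy)'}V=-h'+2\beta(c-h)\geq\beta^2+\frac{(h-\beta)^2}{n-1}+2c\beta-q\geq c_1y^2-c_2y
\]
for some constants $c_1,c_2>0$. The last step uses $y\geq1$ and the fact that the quadratic part is positive definite in $(\beta,h)$. Therefore
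\[
\Big(\frac{e^{-c_2t}}{Vy}\Big)'\leq-c_1\frac{e^{-c_2t}}V,
\]
and so $\int_\eps^{T_*}V^{-1}dt<\infty$. The $g$-length of $\gamma_p$, which is $\int_\eps^{T_*}V^{-1/2}dt$, is then finite. As $g$ is complete, $\gamma_p(t)$ converges to a point $x\in M$.

Assume that $x\in\Sigma$. The function $d_\Sigma=\dist_{Vg}(\cdot,\Sigma)$ is smooth in a collar of $\Sigma$. Since $d\geq T_*$ on $\Sigma$, we have $d+d_\Sigma\geq T_*$, with equality along $\gamma_p$. Hence $\Delta d_\Sigma\geq-\Delta d\geq qV\cot t$ at $\gamma_p(t)$, for $t$ close to $T_*$. Letting $t\to T_*$, we find at $x$
\[
q\cot T_*\leq\frac{\Delta d_\Sigma}V=\frac{2H+\partial_\nu\log V}{2\sqrt V}\leq q\cot\theta_V ,
\]
which contradicts $T_*<\theta_V$. This proves the claim. In particular, $\gamma_p$ extends as a geodesic beyond $T_*$.

Now take any sequence $x_j=\gamma_{p_j}(t_j)$ with $t_j=d(x_j)<T_*$. We show that a subsequence converges in $M\setminus\Sigma$. By the definition of $T_*$, we may assume that $t_j\to T_*$, and also that $p_j\to p$. For each $T<T_*$, the segments $\gamma_{p_j}|_{[\eps,T]}$ eventually lie in the compact set $\{d\leq T\}$. It follows that $\gamma_p$ is defined and minimising on $[\eps,T_*)$. By the claim and continuous dependence on initial data, $x_j\to\gamma_p(T_*)\in M\setminus\Sigma$.

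Thus $\{d\leq T_*\}$, which is the closure of $\{d<T_*\}$, is compact and disjoint from $\Sigma$. For small $\eta>0$ the same is true of its closed $\eta$-neighbourhood for $Vg$, and this neighbourhood contains $\{d\leq T_*+\eta\}$. This contradicts the definition of $T_*$. Hence $T_*=\theta_V$.

\medskip
\noindent\textbf{Conclusion.} On $\{\eps<d<\theta_V\}$, away from the cut locus, \eqref{hbound} gives
\[
\Delta\Psi(d)=(q+1)V\sin^q(d)\,(h+q\cot d)\leq0 .
\]
The cut locus has measure zero. Moreover $\Psi(d)$ is locally semiconcave on this set, so the singular part of its distributional Laplacian is non-positive. Hence $\Psi(d)$ is superharmonic there. It follows that $\Psi(\min\{d,T\})$ is superharmonic in the interior of $M_\Lambda$ for each $T<\theta_V$.

Fix $T<\theta_W$ and let $\eps\to0$. By \eqref{approx}, $d\to s$ locally uniformly, so $\Psi(\min\{s,T\})$ is superharmonic on $M\setminus\Sigma$. We may then let $T\to\theta_W$. Finally, for small $\eps$ we have $T'=(1+\eps)T+C\eps^{1/4}<\theta_V$, and $\{s\leq T\}\setminus E\subset\{d\leq T'\}$ by \eqref{approx}. So $\{s\leq T\}$ is confined.
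\end{proof}

In particular, $\{a\leq s\leq b\}$ is a compact subset of $M\setminus\Sigma$ whenever $0<a<b<\theta_W$, and
\[
f_{a,b}=\frac{\min\{\max\{s,a\},b\}-a}{b-a}
\]
is a transition function. We now obtain a monotone quantity, which plays the role of the Hawking mass.

\begin{prop}\label{flux}
Let $W$ be a weight. The function
\[
F(t)=\sin^qt\int_{\{s=t\}}\sqrt W\,d\mathcal H^{n-1}
\]
agrees almost everywhere on $(0,\theta_W)$ with a non-increasing function, and
\begin{equation}\label{Fbound}
F\leq k\,\om\,m_W^{\frac{n-2}{n-4}}\quad\text{almost everywhere on }(0,\theta_W).
\end{equation}
Consequently, for $0<T\leq\theta_W$, the function $U_T=\Psi(\min\{s,T\})$ satisfies
\begin{equation}\label{dirichlet}
\int_M|\nabla U_T|^2=(q+1)\int_0^T\Psi'F\,dt\leq(n-2)\,\om\,\Psi(T)\,m_W^{\frac{n-2}{n-4}} .
\end{equation}
\end{prop}

\begin{proof}
Let $\eta\in C_c^\infty(0,\theta_W)$ be non-negative. By Proposition \ref{comparison} and the coarea formula,
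\begin{equation}\label{mono}
0\leq\int_M\langle\nabla U_{\theta_W},\nabla\eta(s)\rangle=(q+1)\int_0^{\theta_W}\eta'F\,dt .
\end{equation}
This is the monotonicity. It therefore suffices to prove \eqref{Fbound} for small $t$.

We bound $s$ by the lengths of radial rays and average over directions. The Cauchy--Schwarz inequality and (W2) give
\[
\min_{\{r=\lambda\}}s\leq\int_\lambda^\infty\Big(\frac1{\om}\int_{\mathbb S^{n-1}}W(r\xi)\,d\xi\Big)^{1/2}dr=(\sqrt{m_W}+o(1))\,\lambda^{-k}.
\]
Fix $0<T<\min\{\theta_W,\min_{\partial E}s\}$. Since $\Psi(t)\leq t^{q+1}$, we obtain
\begin{equation}\label{liminf}
\liminf_{x\to\infty}r^{n-2}U_T(x)\leq m_W^{\frac{n-2}{n-4}} .
\end{equation}

The function $U_T$ is constant near $\partial E$. Extend $g|_E$ to a smooth metric on $\R^n$, and extend $U_T|_E$ by that constant. We obtain a positive superharmonic function on $\R^n$. Let $\varsigma=-\Delta U_T$ be its Riesz measure, and let $G$ be the minimal Green function of the extended metric. Then $U_T\geq\int G(\cdot,y)\,d\varsigma(y)$. By \eqref{green} and Fatou's lemma,
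\[
(n-2)\,\om\liminf_{x\to\infty}r^{n-2}U_T(x)\geq\varsigma(\R^n).
\]
For $0<a<b<T$, the function $f_{a,b}|_E$, extended by $1$, has compact support in $\R^n$. Hence
\[
\varsigma(\R^n)\geq\int f_{a,b}\,d\varsigma=\int\langle\nabla f_{a,b},\nabla U_T\rangle=\frac{q+1}{b-a}\int_a^bF\,dt .
\]
Together with \eqref{liminf} and $n-2=k(q+1)$, this proves \eqref{Fbound}. Finally, \eqref{dirichlet} follows from the coarea formula and \eqref{Fbound}.
\end{proof}

We can now prove the main theorem. From here on we identify $F$ with its monotone representative.

\begin{proof}[Proof of Theorem \ref{thmA}]
We use the weight $W=k^2J$, for which $m_W=m$ and $\theta_W=\theta$.

\medskip
\noindent\textbf{Proof of the inequalities}

Since $\int_0^\theta F\sin^{-q}t\,dt=\int_{\{s<\theta\}}W>0$, the bound \eqref{Fbound} shows that $m>0$. Applying \eqref{slice} to $f_{a,b}$, we get
\[
k\A_J\leq\frac1{b-a}\int_a^bF(t)\sin^{-q}t\,dt\qquad\text{for }0<a<b<\theta .
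\]
Therefore
\begin{equation}\label{chain}
k\A_J\sin^qt\leq F(t)\leq k\,\om\,m^{\frac{n-2}{n-4}}\quad\text{for almost every }t\in(0,\theta),
\end{equation}
and \eqref{penrose} follows by letting $t$ increase to $\theta_*$.

Next, let $f=U_\theta/\Psi(\theta)$. The functions $(U_b-U_a)/(\Psi(b)-\Psi(a))$ are transition functions, and their gradients converge to $\nabla f$ in $L^2$ as $a\to0$ and $b\to\theta$. So $(n-2)\om\cp\leq\int|\nabla f|^2$, and \eqref{capacity} follows from \eqref{dirichlet}. The equalities on $M_{m,\theta}$ are checked in Appendix \ref{appB}.

\medskip
\noindent\textbf{Proof of rigidity}

We first prove the following statement: if $0<T\leq\theta$ and
\begin{equation}\label{Fconst}
F= k\,\om\,m^{\frac{n-2}{n-4}}\quad\text{on }(0,T),
\end{equation}
then $\{s<T\}$ is isometric to the interior of $M_{m,T}$.

By \eqref{mono}, the non-negative measure $-\Delta U_\theta$ vanishes on $\{s<T\}$. On this set $\Psi(s)$ is therefore harmonic, so $s$ is smooth, $|\nabla s|^2=W>0$, and $h=\Delta s/W=-q\cot s$. The map $s:\{s<T\}\to(0,T)$ is a proper submersion. The flow of $\nabla s/W$ thus identifies $\{s<T\}$ with $(0,T)\times N$, where $N$ is a closed manifold.

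Each point of $\{s<T\}$ is joined to infinity within this set, so $N$ is connected. For large $\lambda$ and then small $t$, we have $\{s<t\}\subset\{r>\lambda\}\subset\{s<T\}$. The composite inclusion is a homotopy equivalence, and it factors through a simply connected set. So $N$ is simply connected.

Since $h'=q+h^2/q$, equality holds in \eqref{ric} and the square there vanishes. This gives
\[
\beta=\frac{n-2}{n-4}\cot s,\qquad\frac{h-\beta}{n-1}=-\frac1k\cot s .
\]
By \eqref{hess}, $dW=2\nabla^2s(\nabla s,\cdot)$ vanishes on vectors tangent to the level sets. The formula for $\beta$ then shows that $W$ is a constant multiple of $\sin^{q+1}s$. As $q+1=2+\frac2k$, there is $m'>0$ such that
\[
W=\frac{k^2\sin^2s}{\rho^2},\qquad\text{where }\rho=\Big(\frac{\sqrt{m'}}{\sin s}\Big)^{1/k}.
\]
Write $g=W^{-1}ds^2+g_s$. By \eqref{hess} again, $\partial_sg_s=-\frac2k\cot s\;g_s$. Hence, for a fixed metric $g_N$ on $N$,
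\[
g=\rho^2\Big(\frac{ds^2}{k^2\sin^2s}+g_N\Big).
\]
Here $|\nabla\rho|=|\cos s|\leq1$, so $\rho=O(r)$. A plane tangent to $N$ with sectional curvature $K_N$ for $g_N$ has sectional curvature $(K_N-\cos^2s)/\rho^2$ for $g$. As $s\to0$ we have $r\to\infty$, and the curvature of $g$ is $o(r^{-2})$. So $K_N\equiv1$, and $(N,g_N)$ is the unit sphere. By \eqref{polar}, $\{s<T\}$ is isometric to the interior of $M_{m',T}$. Comparing \eqref{Fconst} with \eqref{modelF}, we find $m'=m$. This proves the statement.

If equality holds in \eqref{penrose}, then \eqref{chain} and the monotonicity of $F$ give \eqref{Fconst} with $T=\theta_*$, and we are done.

If equality holds in \eqref{capacity}, then equality holds in \eqref{dirichlet}, which gives \eqref{Fconst} with $T=\theta$. Moreover $\int|\nabla f|^2=(n-2)\om\cp$. Adding an element of $C_c^\infty(M\setminus\Sigma)$ to a transition function produces another one, so $f$ is harmonic on all of $M\setminus\Sigma$. By the strong maximum principle, $f<1$ there. Thus $M\setminus\Sigma=\{s<\theta\}$ is isometric to the interior of $M_{m,\theta}$, and the isometry extends to the metric completions.
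\end{proof}

\subsection{The Yamabe positive case}

We now prove Theorem \ref{thmB}. Let $(M,g)$ be as in that theorem, and write
\[
L=-\Delta+\mathcal V,\qquad\mathcal V=\frac{n-2}2J,
\]
for the conformal Laplacian. Fix $p>n$ and $k<\sigma<\min\{\tau,n-2\}$, and notice that $\mathcal V\in L^p_{-\sigma-2}$. We must show that the constant $1$ is a supersolution of $L$. To do so, we solve the obstacle problem for $L$ with obstacle $1$, and prove that the solution never leaves the obstacle. For existence we use the penalisation method of Lewy and Stampacchia \cite{LS}.

\begin{lemma}\label{obstacle}
There is a function $u\geq1$ with $u-1\in W^{2,p}_{-\sigma}$ such that $Lu\geq0$ almost everywhere and $Lu=0$ on $\{u>1\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{iso}, $L:W^{2,p}_{-\sigma}\to L^p_{-\sigma-2}$ is invertible, and there is $u_*>0$ with $Lu_*=0$ and $u_*\to1$ at infinity. Let $\vartheta_j(t)=\min\{1,(1-jt)_+\}$, and let $C_0(M)$ be the space of continuous functions tending to zero at infinity. The map
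\[
\psi\mapsto L^{-1}\big(\mathcal V_+\vartheta_j(\psi)-\mathcal V\big)
\]
is continuous from $C_0(M)$ into a bounded subset of $W^{2,p}_{-\sigma}$ which does not depend on $j$. Since $W^{2,p}_{-\sigma}$ embeds compactly in $C_0(M)$, Schauder's theorem provides a fixed point $\phi_j$.

On $\{\phi_j<0\}$ we have
\[
-\mathrm{div}\big(u_*^2\nabla(\phi_j/u_*)\big)=u_*L\phi_j=u_*(\mathcal V_+-\mathcal V)\geq0,
\]
so this set is empty by the maximum principle. Furthermore, $L(1+\phi_j)=\mathcal V_+\vartheta_j(\phi_j)$ is non-negative and vanishes where $\phi_j\geq1/j$. A subsequence of $\phi_j$ converges uniformly, and weakly in $W^{2,p}_{-\sigma}$, to some $\phi$. Then $u=1+\phi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
With $u$ as in Lemma \ref{obstacle}, set
\[
\tilde g=u^{\frac4{n-2}}g,\qquad\Phi=u^{-\frac{n-4}{n-2}},\qquad w=1-\Phi,\qquad D=\{u>1\}.
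\]
Then $g=\Phi^{\frac4{n-4}}\tilde g$ and $0\leq w\leq\sup w<1$. Our aim is to prove that $D=\emptyset$. Until this is done, all operators, norms and integrals refer to $\tilde g$. We will use three identities:
\begin{align}
k\int w\,\Phi^{\frac{n+4}{n-4}}Q_g&=\int\Big[-(\Delta w)^2+\big(4\tilde S-(n-2)\tilde J\tilde g\big)(\nabla w,\nabla w)\Big]\notag\\
&\qquad+k\int\Big[-\tilde J\Delta(w\Phi)+\big(\tfrac n2\tilde J^2-2|\tilde S|^2\big)w\Phi\Big],\label{I1}\\
\int(\Delta w)^2&=\int\Big[|\nabla^2w|^2+\big((n-2)\tilde S+\tilde J\tilde g\big)(\nabla w,\nabla w)\Big],\label{I2}\\
0&=\int\big\langle\tilde S-\tilde J\tilde g,\;w(1-w)\nabla^2w+(1-2w)\,dw\otimes dw\big\rangle.\label{I3}
\end{align}

To justify them, suppose first that $u$ is any positive function with $u-1\in C_c^\infty(M)$. Then \eqref{I1} is the equation $P_{\tilde g}\Phi=k\Phi^{\frac{n+4}{n-4}}Q_g$ (see \eqref{paneitz}), multiplied by $w$ and integrated by parts. Identity \eqref{I2} is the integrated Bochner formula. Identity \eqref{I3} is the Bianchi identity $\mathrm{div}(\tilde S-\tilde J\tilde g)=0$, tested against $w(1-w)\nabla w$.

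No term contains more than two derivatives of $u$. The integrand on the left of \eqref{I1} is $O(r^{-\sigma-\tau-4})$. Every other integrand is a sum of products of a bounded factor and two factors in $L^p_{-\sigma-2}$, and $L^p_{-\sigma-2}\subset L^2$ because $2\sigma+4>n$. So all the terms depend continuously on $u-1\in W^{2,p}_{-\sigma}$, as long as $u>0$. By density, the identities hold for our $u$.

On $D$ the function $u$ is smooth and $\tilde J=0$, so $\tilde S$ is trace-free. Outside $D$, the function $w$ and its first and second derivatives vanish almost everywhere. Let $\mathring\nabla^2w$ be the trace-free Hessian, and set
\[
\mathsf a=\int_D\tilde S(\nabla w,\nabla w),\quad\mathsf b=\int_Dw(1-w)|\tilde S|^2,\quad\mathsf d=\int_D(\Delta w)^2,\quad\mathsf e=\int_D|\mathring\nabla^2w|^2 .
\]
Since $Q_g\geq0$, identities \eqref{I1} and \eqref{I2} give
\begin{equation}\label{abde}
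\mathsf d+(n-4)\mathsf b\leq4\mathsf a,\qquad\frac{n-1}n\,\mathsf d=\mathsf e+(n-2)\mathsf a .
\end{equation}
We claim that $\mathsf d=0$.

\medskip
\noindent\underline{I) $n\geq6$}

\medskip
By \eqref{abde}, $\mathsf d\leq\frac{4(n-1)}{n(n-2)}\mathsf d$. The coefficient is less than one, so $\mathsf d=0$.

\medskip
\noindent\underline{II) $n=5$}

\medskip
Now \eqref{abde} gives
\begin{equation}\label{five}
\mathsf d\leq4\mathsf a,\qquad5\mathsf e+4\mathsf b\leq\mathsf a .
\end{equation}
We first prove an inequality of the type introduced by Bernis \cite{Be}. Let $B=\Delta w+2\nabla^2w(X,X)$, where $X=\nabla w/|\nabla w|$, and let $B=0$ where $\nabla w=0$. For $\eps>0$ set $\psi(t)=\frac1{t+\eps}-\frac1{1-t}$. The vector field $\psi(w)|\nabla w|^2\nabla w$ is $O(r^{-3\sigma-3})$, so it has no flux at infinity. Integrating its divergence gives $\int\psi(w)|\nabla w|^2B=-\int\psi'(w)|\nabla w|^4$. Expanding $\int(B-\psi(w)|\nabla w|^2)^2\geq0$, we then obtain
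\[
\int B^2\geq\int\big(-2\psi'(w)-\psi(w)^2\big)|\nabla w|^4=\int\Big(\frac1{w+\eps}+\frac1{1-w}\Big)^2|\nabla w|^4 .
\]
In dimension five, a trace-free symmetric tensor $T$ satisfies $|T(X,X)|\leq\frac2{\sqrt5}|T|$. Hence $|B|\leq\frac75|\Delta w|+\frac4{\sqrt5}|\mathring\nabla^2w|$. Letting $\eps\to0$ and using \eqref{five}, we find that $\mathsf z=\int_D\frac{|\nabla w|^4}{w^2(1-w)^2}$ satisfies
\begin{equation}\label{bernis}
\sqrt{\mathsf z}\leq\frac{14}5\sqrt{\mathsf a}+\frac4{\sqrt5}\sqrt{\mathsf e}.
\end{equation}

Next, \eqref{I3} reads
\[
\mathsf a=\int_D2w\,\tilde S(\nabla w,\nabla w)-\int_Dw(1-w)\langle\tilde S,\mathring\nabla^2w\rangle .
\]
We have $w^3(1-w)\leq\frac{27}{256}<\frac19$ and $w(1-w)\leq\frac14$. The Cauchy--Schwarz inequality and \eqref{bernis} thus give
\[
\mathsf a\leq\frac4{3\sqrt5}\sqrt{\mathsf b\mathsf z}+\frac12\sqrt{\mathsf b\mathsf e}\leq\sqrt{\mathsf b}\,\Big(\frac{56}{15\sqrt5}\sqrt{\mathsf a}+\frac{47}{30\sqrt5}\sqrt{5\mathsf e}\Big).
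\]
The squares of the last two coefficients add up to $\frac{3136}{1125}+\frac{2209}{4500}<\frac72$. Hence, by \eqref{five},
\[
\mathsf a^2\leq\frac72\,\mathsf b\,(\mathsf a+5\mathsf e)\leq\frac78(\mathsf a-5\mathsf e)(\mathsf a+5\mathsf e)\leq\frac78\,\mathsf a^2 .
\]
So $\mathsf a=0$, and therefore $\mathsf d=0$.

\medskip
In both cases, $w$ is positive and $\tilde g$-harmonic on $D$, and it vanishes on $\partial D$ and at infinity. By the maximum principle, $D=\emptyset$. Thus $u\equiv1$ and $\mathcal V=Lu\geq0$, that is, $R_g\geq0$.

We return to the metric $g$ and finish as in \cite{GM,ALL}. By \eqref{Q}, $-\Delta J+\frac n2J^2=Q_g+2|S|^2\geq0$. The strong maximum principle gives $J>0$ or $J\equiv0$. In the second case $S\equiv0$, so $g$ is Ricci-flat. Since $M$ has an AE end, it is then Euclidean space by the equality case of the Bishop--Gromov theorem.
\end{proof}

\begin{remark}
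The last paragraph uses only that $M$ is complete, without boundary, and has an AE end. Together with Theorem \ref{thmA}, it shows that for arbitrary other ends the conditions $Q_g\geq0$ and $R_g\geq0$ imply $\mathcal E(g)>0$, unless $M$ is Euclidean. In that generality, $R_g\geq0$ cannot be replaced by Yamabe positivity. Indeed, consider
\[
\Big(1-\tfrac12|x|^{4-n}+|x|^{2-n}\Big)^{\frac4{n-4}}\delta\quad\text{on }\R^n\setminus\{0\}.
\]
This metric is complete and has the Yamabe constant of the round sphere. By Appendix \ref{appB}, it has $Q=0$ and $m=-2$.
\end{remark}

\subsection{The inequality for the ordinary area}

The bound on $\A_J$ does not control $\A$ directly, because $J$ may be small on the level sets of $s$. We therefore add to $J$ a superharmonic function which has a definite size on those level sets. Doing so moves the level sets, so the function is constructed by iteration.

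\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that $\A>0$, so that every outer region $\Omega$ has non-empty boundary. Let $u_\Omega$ be the continuous function which equals $1$ outside $\Omega$, is harmonic in $\Omega$, and tends to $0$ at the infinity of $E$. By \eqref{expansion} and an integration by parts,
\[
u_\Omega=\cp_\Omega r^{2-n}+O_1(r^{2-n-\eta}),\qquad(n-2)\,\om\,\cp_\Omega=\int_M|\nabla u_\Omega|^2 .
\]
Fix a smooth, concave, non-decreasing function $\chi:[0,1]\to[0,1]$ with $\chi(t)=2t$ near $0$ and $\chi=1$ near $1$. Fix also $0<a<b<\theta_0$, and define $\kappa>0$ by
\[
2\kappa=m\,\Psi(b)\,(4m)^{-\frac{n-2}{n-4}} .
\]
The function $\chi(u_\Omega)$ is smooth and superharmonic. By Proposition \ref{weights},
\[
W_\Omega=2k^2\big(J+\kappa\chi(u_\Omega)\big)
\]
is a weight, with $m_{W_\Omega}=2(m+2\kappa\cp_\Omega)$. Near $\Sigma$ it equals $2k^2(J+\kappa)$, so on $\Sigma$ the quantity $2H+\partial_\nu\log W_\Omega$ is a convex combination of $2H$ and $2H+\partial_\nu\log R_g$. Since $W_\Omega\geq k^2J$ and $\cot\theta_0\geq0$, hypothesis \eqref{theta0} gives $\theta_{W_\Omega}\geq\theta_0$. Likewise, $W_0=2k^2J$ is a weight with $m_{W_0}=2m$ and $\theta_{W_0}\geq\theta_0$.

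\medskip
\noindent\textbf{The iteration.} Starting from $W_0$ and $\Omega_0=M$, we construct outer regions $\Omega_1\supset\Omega_2\supset\cdots$. We write $W_j=W_{\Omega_j}$ for $j\geq1$, and $s_j=s_{W_j}$ for $j\geq0$. The inductive hypothesis is
\begin{equation}\label{induction}
m_{W_j}\leq4m,\qquad\{s_j\leq a\}\subset\Omega_j ,
\end{equation}
and it holds for $j=0$.

Assume \eqref{induction} for some $j$. The compact sets $\{a\leq s_j\leq a+\eps\}$ decrease to $\{s_j=a\}\subset\Omega_j$ as $\eps\to0$. A regular sublevel set of a smooth approximation of $s_j$ therefore gives an outer region $\Omega_{j+1}$ such that
\begin{equation}\label{next}
\{s_j\leq a\}\subset\Omega_{j+1}\subset\Omega_j\cap\{s_j<b\},\qquad\vol\big(\Omega_{j+1}\cap\{s_j>a\}\big)\leq2^{-j}.
\end{equation}
The function $\Psi(\min\{s_j,b\})/\Psi(b)$ equals $1$ outside $\Omega_{j+1}$ and tends to $0$ at infinity. The Dirichlet principle and \eqref{dirichlet} give
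\begin{equation}\label{capj}
\cp_{\Omega_{j+1}}\leq\frac{(4m)^{\frac{n-2}{n-4}}}{\Psi(b)}=\frac m{2\kappa},
\end{equation}
and so $m_{W_{j+1}}\leq4m$. By the maximum principle $W_{j+1}\geq W_j$. Hence $s_{j+1}\geq s_j$, and $\{s_{j+1}\leq a\}\subset\Omega_{j+1}$. This completes the induction.

By \eqref{capj} and the Sobolev inequality on $E$, the functions $u_{\Omega_j}$ are bounded in $L^{\frac{2n}{n-2}}(E)$. They equal $1$ outside $\Omega_j$, so $\vol(E\setminus\Omega_j)$ is bounded. As $\Omega_1$ is confined, $\vol(\Omega_1\setminus\Omega_j)$ is bounded as well. Therefore $\vol(\Omega_j\setminus\Omega_{j+1})\to0$, and \eqref{next} yields
\begin{equation}\label{small}
\vol\big(\Omega_j\cap\{s_j>a\}\big)\to0 .
\end{equation}

\medskip
\noindent\textbf{Estimate of the area.} Let $D_j=\{a<s_j<b\}$. By the coarea formula and \eqref{Fbound},
\[
\int_{D_j}W_j\leq K:=(b-a)\,k\,\om\,(4m)^{\frac{n-2}{n-4}}\sin^{-q}a .
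\]
Outside $\Omega_j$ we have $W_j\geq2k^2\kappa$. We apply \eqref{slice} to the function $f_{a,b}$ built from $s_j$, and split $D_j$ into its parts outside and inside $\Omega_j$:
\[
(b-a)\A\leq\int_{D_j}\sqrt{W_j}\leq\frac K{k\sqrt{2\kappa}}+K^{1/2}\,\vol(D_j\cap\Omega_j)^{1/2}.
\]
The last term tends to zero by \eqref{small}. Substituting the value of $\kappa$, we obtain
\[
\frac\A{\om}\leq\frac{2\,(4m)^{\frac{n-1}{n-4}}}{\sin^qa\,\sqrt{\Psi(b)}} .
\]
Now let $a,b\to\theta_0$. We have $\Psi(\theta_0)\geq\sin^{q+1}\theta_0$ and $q+\frac{q+1}2=\frac{2(n-1)}{n-4}$. Hence
\[
\frac{\A}{\om}\leq2\Big(\frac{4m}{\sin^2\theta_0}\Big)^{\frac{n-1}{n-4}}\leq\Big(\frac{8m}{\sin^2\theta_0}\Big)^{\frac{n-1}{n-4}},
\]
which proves the theorem.
\end{proof}

\begin{remark}\label{notone}
The constant $\frac18$ cannot be replaced by $1$. On the subset $M_{m,2\pi/3}$ of $\R^n$, consider the metric
\[
\Big(1+\frac m4r^{4-n}+\eps r^{2-n}\Big)^{\frac4{n-4}}\delta
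\]
with $\eps>0$ small. By Appendix \ref{appB}, it has $Q=0$, $R>0$ and normalised energy $m$. On the boundary, $H$ and $2H+\partial_\nu\log R$ are negative for $\eps=0$, and hence for small $\eps$. So \eqref{theta0} holds with $\theta_0=\frac\pi2$. Radial projection shows that $\A$ is the least area of a coordinate sphere. Each coordinate sphere is strictly larger than it is for $g_m$, where the least area is $\om m^{\frac{n-1}{n-4}}$. Thus $m<(\A/\om)^{\frac{n-4}{n-1}}$.
\end{remark}

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Appendix: Linear analysis on AE manifolds}\label{appA}

We use the following standard facts; see \cite{Ba}. Let $p>n$ and $0<\sigma<n-2$. On an AE manifold, $\Delta:W^{2,p}_{-\sigma}\to L^p_{-\sigma-2}$ is an isomorphism. The space $C_c^\infty(M)$ is dense in $W^{2,p}_{-\sigma}$, and the elements of $W^{2,p}_{-\sigma}$ are $O_1(r^{-\sigma})$, with a bound controlled by the norm. A function which is harmonic for large $r$ in an AE end and tends to zero at infinity has an expansion
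\begin{equation}\label{expansion}
c\,r^{2-n}+O_1(r^{2-n-\eta})\quad\text{for some }\eta>0 .
\end{equation}
For the minimal Green function of an AE metric on $\R^n$, normalised by $-\Delta G(\cdot,y)=\delta_y$, the divergence theorem determines the constant:
\begin{equation}\label{green}
\lim_{x\to\infty}|x|^{n-2}G(x,y)=\frac1{(n-2)\om}\quad\text{for every }y .
\end{equation}

The next lemma is also well known; see \cite{Ma}. We recall its proof.

\begin{lemma}\label{iso}
Let $(M,g)$ be AE with $Y([g])>0$, let $p>n$, and let $0<\sigma<\min\{\tau,n-2\}$. Then $L=-\Delta+\mathcal V$, where $\mathcal V=\frac{n-2}2J$, is an isomorphism from $W^{2,p}_{-\sigma}$ to $L^p_{-\sigma-2}$. Moreover, there is $u_*>0$ with $Lu_*=0$ and $u_*-1\in W^{2,p}_{-\sigma}$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, the operator $L_t=-\Delta+t\mathcal V$ is a compact perturbation of an isomorphism, so it is Fredholm of index zero. Let $f$ be in its kernel. Since $\mathcal V=O(r^{-2-\tau})$, repeated use of the equation $\Delta f=t\mathcal Vf$ shows that $f\in W^{2,p}_{-\sigma'}$ for all $\sigma'<n-2$. We may thus integrate by parts, which gives
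\[
0=\int\big(|\nabla f|^2+t\mathcal Vf^2\big)\geq(1-t)\int|\nabla f|^2+t\,\frac{n-2}{4(n-1)}\,Y([g])\,\|f\|^2_{L^{2n/(n-2)}} .
\]
So $f=0$, and $L_t$ is invertible. The functions $u_t=1-L_t^{-1}(t\mathcal V)$ solve $L_tu_t=0$, tend to $1$ at infinity, and depend continuously on $t$ in the uniform norm. We have $u_0=1$, and by the strong maximum principle $\inf u_t$ is never zero. Hence $u_*=u_1$ is positive.
\end{proof}

\section{Appendix: $Q$-curvature and the model metrics}\label{appB}

Our conventions agree with those of \cite{ALL}. The Paneitz operator and its transformation law are
\begin{equation}\label{paneitz}
\begin{gathered}
P_gf=\Delta^2f+\mathrm{div}\big((4S-(n-2)Jg)(\nabla f,\cdot)\big)+kQ_gf,\\
P_gf=k\,f^{\frac{n+4}{n-4}}\,Q_{f^{4/(n-4)}g}\quad\text{for }f>0 .
\end{gathered}
\end{equation}

For real numbers $m$ and $\eps$, let
\[
u=1+\frac m4r^{4-n}+\eps r^{2-n},\qquad g=u^{\frac4{n-4}}\delta,\qquad\rho=r\,u^{1/k},
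\]
on the part of $\R^n\setminus\{0\}$ where $u>0$. The end $r\to\infty$ is AE of order $n-4$, and the coordinate spheres have area $\om\rho^{n-1}$. Since $u$ is biharmonic, $Q_g=0$. The conformal transformation law for the scalar curvature gives
\[
J=-\frac1k\,u^{-2-\frac2k}\Big(u\,\Delta_\delta u+\frac1k|\nabla u|_\delta^2\Big)=\rho^{2-n}\big(m-qm\eps\,r^{2-n}-(q+1)^2\eps^2r^{-n}\big).
\]
By \eqref{mean}, the normalised energy is $m$.

Now let $\eps=0$ and $m>0$, and put $\tan\frac s2=\frac{\sqrt m}2r^{-k}$. Then $u=\cos^{-2}\frac s2$, and
\begin{equation}\label{polar}
g_m=\rho^2\Big(\frac{ds^2}{k^2\sin^2s}+g_{\mathbb S^{n-1}}\Big),\qquad\rho=\Big(\frac{\sqrt m}{\sin s}\Big)^{1/k},\qquad J=\frac{\sin^2s}{\rho^2}.
\end{equation}
In particular $|\nabla s|^2=k^2J$, so $s$ is the distance from infinity for the weight $k^2J$. On a level set of $s$, with $\nu$ pointing towards $s=0$, we have
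\[
\partial_\nu\rho=\cos s,\qquad H=\frac{(n-1)\cos s}\rho,\qquad2H+\partial_\nu\log J=\frac{n\cos s}\rho=n\sqrt J\cot s .
\]
So the angle \eqref{theta} of $M_{m,\theta}$ is $\theta$. Furthermore,
\begin{equation}\label{modelF}
\int_{\{s=t\}}\sqrt J=\om\,m^{\frac{n-2}{n-4}}\sin^{-q}t .
\end{equation}

The boundary of an outer region of $M_{m,\theta}$ meets every radial line. Projecting it to $\mathbb S^{n-1}$, we see that $\A_J$ is the infimum of \eqref{modelF} over $0<t<\theta$. This is equality in \eqref{penrose}.

Similarly, a transition function $f$ goes from $0$ to $1$ along every radial line. The Cauchy--Schwarz inequality on each line gives
\[
\int|\nabla f|^2\geq k\,m^{\frac{n-2}{n-4}}\int_{\mathbb S^{n-1}}\int_0^\theta(\partial_sf)^2\sin^{-q}s\;ds\,d\xi\geq\frac{(n-2)\,\om\,m^{\frac{n-2}{n-4}}}{\Psi(\theta)} .
\]
Hence equality holds in \eqref{capacity} as well.

\begin{thebibliography}{99}

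\bibitem{ALL} R. Avalos, P. Laurain and J. H. Lira, \emph{A positive energy theorem for fourth-order gravity}, Calc. Var. Partial Differential Equations 61 (2022), 48.

\bibitem{ALaM} R. Avalos, P. Laurain and N. Marque, \emph{Rigidity theorems for asymptotically Euclidean $Q$-singular spaces}, arXiv:2204.03607.

\bibitem{ALiM} R. Avalos, J. H. Lira and N. Marque, \emph{Energy in fourth order gravity}, arXiv:2102.00545.

\bibitem{Ba} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{Be} F. Bernis, \emph{Integral inequalities with applications to nonlinear degenerate parabolic equations}, in Nonlinear Problems in Applied Mathematics, SIAM, 1996.

\bibitem{BZ} Y. Bi and J. Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.

\bibitem{Br} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. 59 (2001), 177--267.

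\bibitem{BM} H. Bray and P. Miao, \emph{On the capacity of surfaces in manifolds with nonnegative scalar curvature}, Invent. Math. 172 (2008), 459--475.

\bibitem{CMR} G. Catino, P. Mastrolia and A. Roncoroni, \emph{Two rigidity results for stable minimal hypersurfaces}, arXiv:2209.10500.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002), 709--787.

\bibitem{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. 82 (1985), 121--132.

\bibitem{GKW1} L. Gong, S. Kim and J. Wei, \emph{Compactness and non-compactness theorems of the fourth- and sixth-order constant $Q$-curvature problems}, arXiv:2502.14237.

\bibitem{GKW2} L. Gong, S. Kim and J. Wei, \emph{An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem}, arXiv:2611.06551.

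\bibitem{GLW} L. Gong, S. Lee and J. Wei, \emph{Global convergence of the Gursky--Malchiodi $Q$-curvature flow}, arXiv:2602.04267.

\bibitem{GHL} M. Gursky, F. Hang and Y.-J. Lin, \emph{Riemannian manifolds with positive Yamabe invariant and Paneitz operator}, Int. Math. Res. Not. IMRN (2016), 1348--1367.

\bibitem{GM} M. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.

\bibitem{HY} F. Hang and P. Yang, \emph{Sign of Green's function of Paneitz operators and the $Q$ curvature}, Int. Math. Res. Not. IMRN (2015), 9775--9791.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem{HR} E. Humbert and S. Raulot, \emph{Positive mass theorem for the Paneitz--Branson operator}, Calc. Var. Partial Differential Equations 36 (2009), 525--531.

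\bibitem{JLW} X. Jiang, M. Li and Z. Wang, \emph{Bonnet--Myers type theorems for $Q$-curvature on four-manifolds}, arXiv:2607.25343.

\bibitem{LUY} M. Lesourd, R. Unger and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. 128 (2024).

\bibitem{LS} H. Lewy and G. Stampacchia, \emph{On the regularity of the solution of a variational inequality}, Comm. Pure Appl. Math. 22 (1969), 153--188.

\bibitem{Li1} M. Li, \emph{On the positivity of Yamabe invariant and Paneitz operator}, arXiv:2608.09279.

\bibitem{Li2} M. Li, \emph{Fundamental group and $Q$-curvature on open four-manifolds}, arXiv:2611.19234.

\bibitem{Ma} D. Maxwell, \emph{Solutions of the Einstein constraint equations with apparent horizon boundaries}, Comm. Math. Phys. 253 (2005), 561--583.

\bibitem{Mi} B. Michel, \emph{Masse des op\'erateurs GJMS}, preprint, 2010.

\bibitem{Oh} S. Ohta, \emph{$(K,N)$-convexity and the curvature-dimension condition for negative $N$}, J. Geom. Anal. 26 (2016), 2067--2096.

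\bibitem{SY} Y. Shen and R. Ye, \emph{On the geometry and topology of manifolds of positive bi-Ricci curvature}, arXiv:dg-ga/9708014.

\bibitem{XY} X. Xu and P. Yang, \emph{Positivity of Paneitz operators}, Discrete Contin. Dynam. Systems 7 (2001), 329--342.

\end{thebibliography}

\end{document}
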